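\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\begin{center}
\textbf{\LARGE Bounded Ratios of Best Approximations:\\[4pt]
A Short Proof of the Sharp Bounds}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lavrov recently confirmed two conjectures of Marnat, Moshchevitin and
Schleischitz: if the best approximations to a totally irrational $n\times m$
matrix $\xi$, $n\ge2$, have bounded error ratios $L_i/L_{i+1}$, then
\[
\omega(\xi)\le m\qquad\text{and}\qquad\hat\omega(\xi)\le\frac{m^2}{m+1}.
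\]
We derive both bounds, and Lavrov's block lemma, from one inequality for the
exterior product of a greedily chosen basis of a block of best approximations.
The inequality follows by a short induction. Apart from linear algebra, the
proofs of the bounds use only Minkowski's convex body theorem.
\end{abstract}

\section{Introduction}

Fix positive integers $m,n$ and a real $n\times m$ matrix $\xi$, and put
$d=m+n$. The symbol $\|\cdot\|$ always denotes the Euclidean norm. The height
and the error of a point $z=(x,y)\in\R^m\oplus\R^n$ are
\[
X(z)=\|x\|,\qquad L(z)=\|\xi x-y\|,
\]
and $\mathcal L_\xi$ is the $m$-dimensional subspace on which $L$ vanishes.
We assume throughout that
\begin{equation}\label{irr}
\mathcal L_\xi\cap\Z^d=\{0\}.
\end{equation}
If, in addition, no proper rational subspace of $\R^d$ contains
$\mathcal L_\xi$, then $\xi$ is \emph{totally irrational}.

Let $z_1,z_2,\ldots\in\Z^d$ be best approximations to $\xi$. Their heights
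$X_i=X(z_i)$ increase to infinity, their errors $L_i=L(z_i)$ decrease to zero,
and for large $i$
\begin{equation}\label{best}
\text{no nonzero $z\in\Z^d$ has both $X(z)<X_{i+1}$ and $L(z)<L_i$.}
\end{equation}
The ordinary and uniform exponents of $\xi$ are
\begin{equation}\label{exp}
\omega(\xi)=\limsup_{i\to\infty}\frac{-\log L_i}{\log X_i},\qquad
\hat\omega(\xi)=\liminf_{i\to\infty}\frac{-\log L_i}{\log X_{i+1}}.
\end{equation}
By Dirichlet's theorem, $\omega(\xi)\ge\hat\omega(\xi)\ge m/n$.

Marnat, Moshchevitin and Schleischitz \cite{MMS} asked how these exponents are
restricted by the following conditions, in which $M'$ and $M$ are constants:
\begin{align}
X_{i+1}&\le M'X_i\quad\text{for all large }i,\tag{B}\label{B}\\
L_i&\le ML_{i+1}\quad\text{for all large }i.\tag{C}\label{C}
\end{align}
Their first three problems concern totally irrational matrices.

\medskip
\noindent\textbf{Problem 1:} How large can $\omega(\xi)$ be under \eqref{C}?

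They conjectured that the answer is $m$. They proved this for $m\le2$, and
showed that $\omega(\xi)$ is finite for all $m$ \cite[Theorem~2.8]{MMS}. The
case $n=1$ is due to Akhunzhanov and Moshchevitin \cite[Theorem~1]{AM}.

\medskip
\noindent\textbf{Problem 2:} How large can $\hat\omega(\xi)$ be under \eqref{C}?

For $n\ge2$ the conjectured answer was $m^2/(m+1)$. This bound was known for
$m=1$ \cite[Proposition~2]{AM}, and for $m=2$ under the additional hypothesis
\eqref{B} \cite[Theorem~2.10]{MMS}.

\medskip
\noindent\textbf{Problem 3:} Do the answers change if \eqref{B} is imposed as
well?

\medskip
Lavrov \cite{Lav} solved all three problems. We give short proofs of his five
theorems, keeping his numbering. Theorems~\ref{tail} and~\ref{unif} come out in
a slightly stronger form.

\begin{theorem}[Block lemma]\label{block}
Suppose that \eqref{irr} and \eqref{C} hold. There are an index $a_0$ and a
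constant $C_*=C_*(m,M)$ with the following property. If $a_0\le a<b$ and
$z_a,\dots,z_b$ lie in a subspace of dimension $r$, then, with
$\mu=\min(m,r-1)$,
\[
L_iX_{i+1}^{\mu}\le C_*L_jX_{j+1}^{\mu}\qquad(a\le i\le j<b).
\]
\end{theorem}

Taking the subspace to be $\R^d$ gives the bound in Problem~1.

\begin{theorem}\label{ord}
If \eqref{irr} and \eqref{C} hold, then $\liminf_{i\to\infty}L_iX_i^m>0$.
In particular, $\omega(\xi)\le m$.
\end{theorem}

The exponent drops if the best approximations end up in a proper subspace.

\begin{theorem}\label{tail}
Let $\xi$ be totally irrational and satisfy \eqref{C}. If a proper rational
subspace $Q$ contains all but finitely many $z_i$, then
$\liminf_{i\to\infty}L_iX_i^{m-1}>0$. In particular,
$\hat\omega(\xi)\le\omega(\xi)\le m-1$.
\end{theorem}

In \cite{Lav} this is stated for $m,n\ge2$ and $\dim Q\le m+1$. Next comes the
bound in Problem~2.

\begin{theorem}\label{unif}
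Let $m\ge1$ and $n\ge2$, and let $\xi$ be totally irrational and satisfy
\eqref{C}. Then $\limsup_{i\to\infty}L_i^{m+1}X_{i+1}^{m^2}>0$. In particular,
\[
\hat\omega(\xi)\le\frac{m^2}{m+1}.
\]
\end{theorem}

For Problem~3, let $\mathcal C_{m,n}$ consist of the totally irrational
matrices with property \eqref{C}, and let $\mathcal{BC}_{m,n}$ consist of those
that also have property \eqref{B}.

\begin{theorem}\label{spec}
On these two classes the exponents take exactly the following values.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lcccc@{}}
\toprule
&$\omega(\mathcal C_{m,n})$&$\omega(\mathcal{BC}_{m,n})$
&$\hat\omega(\mathcal C_{m,n})$&$\hat\omega(\mathcal{BC}_{m,n})$\\
\midrule
$m,n\ge2$&$[\frac mn,m]$&$[\frac mn,m]$
&$[\frac mn,\frac{m^2}{m+1}]$&$[\frac mn,\frac{m^2}{m+1}]$\\
$n=1$&$\{m\}$&$\{m\}$&$\{m\}$&$\{m\}$\\
$m=1$, $n\ge2$&$[\frac1n,1]$&$\{\frac1n\}$&$[\frac1n,\frac12]$&$\{\frac1n\}$\\
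\bottomrule
\end{tabular}
\end{center}
\end{theorem}

As in \cite{Lav}, Theorem~\ref{spec} combines the upper bounds with earlier
results, chiefly constructions of examples, which we quote in
Section~\ref{sec:spec}. The proofs of Theorems~\ref{block}--\ref{unif} quote
only Minkowski's convex body theorem.

The argument of \cite{Lav} follows all successive minima along a diagonal flow.
It uses Minkowski's second theorem and the exponential growth of the $X_i$ to
study a potential, defined as a minimum over all rational subspaces, and then
analyses how the minimizing subspace changes with time. We replace all of this
by Lemma~\ref{key}. When a block of best approximations is read backwards, its
span can only grow. Our estimate loses a factor when the span grows and loses
nothing at the other steps, so the length of the block plays no role.

Several ingredients are borrowed. Akhunzhanov and Moshchevitin
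\cite[Sections~6--8]{AM}, motivated by Nguyen, Po\"els and Roy \cite{NPR}, used
the same greedy choice of best approximations when $\min(m,n)=1$. They also
used the fact that a neighbour of each newly chosen vector lies in the previous
span. The weighted norm \eqref{norm} is a rescaled version of Lavrov's
$\tilde H_t$. The principle that its term of degree zero should not dominate is
in \cite{Lav}, as is the plan of proving Theorem~\ref{unif} from three
inequalities, one of which comes from $m+2$ independent vectors. Shortest
blocks of a given rank are a standard device going back to Jarn\'{\i}k
\cite{Jar}; see also \cite{MM}. Determinants of best approximations are used
for $m=2$ in \cite{MMS}, and for $m=1$ our proof of Theorem~\ref{unif} is
essentially that of \cite[Proposition~2]{AM}. What we add is the induction of
Lemma~\ref{key}, which makes these classical devices work for all $m$ and $n$.

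\section{General theory}

In Sections~2--6 we assume \eqref{irr} and \eqref{C}. After discarding finitely
many best approximations and renumbering, we may suppose that \eqref{best} and
$L_i\le ML_{i+1}$ hold for every $i\ge1$, and that $L_1\le1\le X_1$. The ratios
\[
R_i=X_i/L_i
\]
then satisfy $1\le R_1<R_2<\cdots$. Constants implied by $\ll$ and $\gg$ never
depend on the indices of best approximations.

\subsection{Weighted norms on exterior powers}

Write $E=\R^m\oplus0$ and $F=0\oplus\R^n$. The invertible map
$\Phi(x,y)=(x,\xi x-y)$ takes $\mathcal L_\xi$ onto $E$ and $\Z^d$ onto a
lattice $\Lambda$. Put
\[
v_i=\Phi z_i=e_i+f_i,\qquad e_i\in E,\quad f_i\in F,
\]
so that $\|e_i\|=X_i$ and $\|f_i\|=L_i$.

Every $w\in\ext^k\R^d$ is an orthogonal sum $w_0+\dots+w_k$, where
$w_l\in\ext^{k-l}E\wedge\ext^lF$. We set $w_l=0$ for all other $l$. Since
$\dim E=m$,
\begin{equation}\label{vanish}
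w_l=0\qquad\text{for }l<k-m.
\end{equation}
The components of a product $w\wedge v_j$ are
\begin{equation}\label{comp}
(w\wedge v_j)_l=w_l\wedge e_j+w_{l-1}\wedge f_j.
\end{equation}
Recall that $\|w\wedge v\|\le\|w\|\,\|v\|$ for every vector $v$, with equality
if $w\in\ext^kE$ and $v\in F$. To each index $i$ we attach the norm
\begin{equation}\label{norm}
N_i(w)=\max_{0\le l\le k}R_i^{\,l-1}\|w_l\|.
\end{equation}

\begin{lemma}\label{rules}
Let $w\in\ext^k\R^d$ and $j\ge i$.
\begin{enumerate}
\item[(a)] We have $N_i(w\wedge v_j)\le2X_jN_i(w)$ and, if $i\ge2$,
\[
N_i(w\wedge v_{i-1})\le(1+M)X_iN_i(w).
\]
\item[(b)] If $w\wedge v_i=0$, or if $k>m$, then $N_i(w)\le N_j(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{comp}, $N_i(w\wedge v_s)\le(X_s+R_iL_s)N_i(w)$ for every index
$s$. Now use $R_iL_j\le R_jL_j=X_j$ and $R_iL_{i-1}\le MX_i$.

(b) The terms of \eqref{norm} with $l\ge1$ are nondecreasing in $i$. So it is
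enough to show that the term with $l=0$ is at most the term with $l=1$, that
is, $L_i\|w_0\|\le X_i\|w_1\|$. If $k>m$, then $w_0=0$. If $w\wedge v_i=0$,
then \eqref{comp} with $l=1$ gives
\[
L_i\|w_0\|=\|w_0\wedge f_i\|=\|w_1\wedge e_i\|\le X_i\|w_1\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
Let $w$ be the exterior product of $k\ge1$ linearly independent vectors of
$\Lambda$. Then, for every $i$,
\[
\text{\upshape(a)}\quad N_i(w)\gg_k L_iX_i^{k-1},\qquad\qquad
\text{\upshape(b)}\quad N_i(w)\gg_\xi R_i^{\,k-m-1}.
\]
\end{lemma}

\begin{proof}
(a) Rescale $E$ by $1/X_i$ and $F$ by $1/L_i$. By \eqref{best}, the images of
the $k$ vectors generate a lattice with no nonzero point in the open unit ball.
By Minkowski's convex body theorem, applied in their span, its covolume is
$\gg_k1$. This covolume equals
\[
\Bigl\|\sum_lX_i^{l-k}L_i^{-l}w_l\Bigr\|
=\frac{\bigl\|\sum_lR_i^{\,l-1}w_l\bigr\|}{L_iX_i^{k-1}}
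\le\frac{(k+1)N_i(w)}{L_iX_i^{k-1}}.
\]

(b) Since $w$ is a nonzero point of the lattice $\ext^k\Lambda$, some component
satisfies $\|w_l\|\gg_\xi1$. Here $l\ge k-m$ by \eqref{vanish}, and $R_i\ge1$.
\end{proof}

\subsection{The exterior product of a block}

For $a\le b$ let $V_{a,b}$ be the span of $v_a,\dots,v_b$. We go through these
vectors from $v_b$ down to $v_a$ and multiply together those that enlarge the
span. Thus $\Omega_{b,b}=v_b$, and for $a<b$
\[
\Omega_{a,b}=
\begin{cases}
\Omega_{a+1,b}&\text{if }v_a\in V_{a+1,b},\\
\Omega_{a+1,b}\wedge v_a&\text{otherwise.}
\end{cases}
\]
The factors of $\Omega_{a,b}$ belong to $\Lambda$ and form a basis of $V_{a,b}$.

\begin{lemma}\label{key}
If $k=\dim V_{a,b}$, then
\[
N_a(\Omega_{a,b})\le(1+M)^{k-1}L_bX_b^{k-1}.
\]
\end{lemma}

\begin{proof}
We use descending induction on $a$, starting from $N_b(v_b)=L_b$. Let $a<b$.
Since $v_a\in V_{a,b}$, we have $\Omega_{a,b}\wedge v_a=0$, and
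Lemma~\ref{rules}(b) gives
\[
N_a(\Omega_{a,b})\le N_{a+1}(\Omega_{a,b}).
\]
If $v_a\in V_{a+1,b}$, then $\dim V_{a+1,b}=k$ and the right side equals
$N_{a+1}(\Omega_{a+1,b})$. Otherwise $\dim V_{a+1,b}=k-1$, and by
Lemma~\ref{rules}(a) and $X_{a+1}\le X_b$ the right side is at most
$(1+M)X_bN_{a+1}(\Omega_{a+1,b})$. In both cases the induction hypothesis gives
the claim.
\end{proof}

\section{Proof of Theorem \ref{block}}

\begin{proof}[Proof of Theorem \ref{block}]
With our renumbering we may take $a_0=1$. The implied constants in this proof
depend only on $m$ and $M$. Let $a\le i\le j\le b$, and put
\[
k=\min(\dim V_{i,j},\,m+1)\le\mu+1.
\]
Adding one vector raises the dimension by at most one, so there is a least
$c\in[i,j]$ with $\dim V_{c,j}=k$. Either $c=i$ or $k=m+1$. Hence
Lemmas~\ref{lower}(a), \ref{rules}(b) and~\ref{key} give, in this order,
\[
L_iX_i^{k-1}\ll N_i(\Omega_{c,j})\le N_c(\Omega_{c,j})\ll L_jX_j^{k-1}.
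\]
Multiplying by $X_i^{\mu+1-k}\le X_j^{\mu+1-k}$, we obtain
\begin{equation}\label{mono}
L_iX_i^\mu\ll L_jX_j^\mu\qquad(a\le i\le j\le b).
\end{equation}
If $j<b$, we may apply this to $i+1$ and $j+1$. It follows that
\[
L_iX_{i+1}^\mu\le ML_{i+1}X_{i+1}^\mu\ll L_{j+1}X_{j+1}^\mu\le L_jX_{j+1}^\mu.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ord}}

\begin{proof}[Proof of Theorem \ref{ord}]
Every block lies in $\R^d$, for which $\mu=m$. So \eqref{mono} gives
$L_jX_j^m\gg L_1X_1^m>0$ for all $j$, and $\omega(\xi)\le m$ by \eqref{exp}.
\end{proof}

\section{Proof of Theorem \ref{tail}}

\begin{proof}[Proof of Theorem \ref{tail}]
We may suppose that $U=\Phi Q$ contains every $v_i$. Implied constants may now
depend on $\xi$, $Q$ and $M$. By \eqref{exp}, it suffices to show that
$L_bX_b^{m-1}\gg1$ for every $b$. If $k=\dim V_{1,b}\le m$, then
Lemmas~\ref{lower}(a) and~\ref{key} give
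\[
L_1\ll N_1(\Omega_{1,b})\ll L_bX_b^{k-1}\le L_bX_b^{m-1}.
\]

Otherwise choose $a$ with $\dim V_{a,b}=m$, and put $w=\Omega_{a,b}\in\ext^mU$.
By total irrationality $U$ does not contain $E$, so $\ext^mU$ meets the line
$\ext^mE$ only in $0$. Hence $u\mapsto\max_{l\ge1}\|u_l\|$ is a norm on
$\ext^mU$, and is therefore equivalent to the Euclidean norm there. Since $w$
is a nonzero point of the lattice $\ext^m\Lambda$, Lemma~\ref{key} gives
\[
1\ll\|w\|\ll\max_{l\ge1}\|w_l\|\le N_a(w)\ll L_bX_b^{m-1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{unif}}

\begin{proof}[Proof of Theorem \ref{unif}]
By \eqref{exp}, it suffices to find infinitely many $b$ with
\begin{equation}\label{goal}
L_b^{m+1}X_{b+1}^{m^2}\gg1.
\end{equation}
The left side is at least $(L_bX_b^{m-1})^{m+1}$. So if some tail of the
sequence $(z_i)$ spans a proper subspace, necessarily rational, then
\eqref{goal} follows from Theorem~\ref{tail}.

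Assume then that every tail spans $\R^d$, and recall that $d\ge m+2$. In any
given tail choose a shortest block whose span has dimension at least $m+2$. It
has at least three terms, so we can write it as $v_{a-1},\dots,v_{b+1}$ with
$a\le b$. By minimality its span has dimension exactly $m+2$, and neither end
vector lies in the span of the other vectors of the block. Therefore
\[
\dim V_{a,b}=m,\qquad\Omega_{a,b}\wedge v_{a-1}\wedge v_{b+1}\ne0.
\]

Put $D=N_a(\Omega_{a,b})$. We estimate three products, with $m$, $m+1$ and
$m+2$ factors:
\begin{gather}
L_aX_a^{m-1}\ll D\ll L_bX_b^{m-1},\label{one}\\
1\ll N_a(\Omega_{a,b}\wedge v_{a-1})\ll DX_a,\label{two}\\
X_a/L_a\ll N_a(\Omega_{a,b}\wedge v_{a-1}\wedge v_{b+1})\ll DX_aX_{b+1}.
\label{three}
\end{gather}
Here \eqref{one} comes from Lemmas~\ref{lower}(a) and~\ref{key}, while
\eqref{two} and \eqref{three} come from Lemmas~\ref{lower}(b)
and~\ref{rules}(a). All constants depend only on $\xi$ and $M$.

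By \eqref{two} and \eqref{three}, $X_a\gg D^{-1}$ and
$L_a\gg(DX_{b+1})^{-1}$. Inserting these in the left half of \eqref{one} gives
$D^{m+1}X_{b+1}\gg1$. The right half of \eqref{one} now yields
\[
1\ll\bigl(L_bX_b^{m-1}\bigr)^{m+1}X_{b+1}\le L_b^{m+1}X_{b+1}^{m^2}.
\]
As the tail was arbitrary, \eqref{goal} holds for infinitely many $b$.
\end{proof}

\section{Proof of Theorem \ref{spec}}\label{sec:spec}

We quote the following earlier results. They apply to Euclidean best
approximations because, for totally irrational matrices, neither \eqref{B} nor
\eqref{C} depends on the norms \cite[Theorem~2.1]{MMS}.

\begin{enumerate}
\item[(i)] If $n\ge2$, every number in $[m/n,m]$ equals $\omega(\xi)$ for some
$\xi\in\mathcal C_{m,n}$. If also $m\ge2$, one can take
$\xi\in\mathcal{BC}_{m,n}$ \cite[Theorem~2.6]{MMS}.
\item[(ii)] If $m,n\ge2$, every number in $[m/n,m^2/(m+1)]$ equals
$\hat\omega(\xi)$ for some $\xi\in\mathcal{BC}_{m,n}$
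\cite[Theorem~2.9(ii)]{MMS}.
\item[(iii)] If $n\ge2$, every number in $[1/n,1/2]$ equals $\hat\omega(\xi)$
for some $\xi\in\mathcal C_{1,n}$. This is due to Summerer; see
\cite[Section~2.6]{MMS}.
\item[(iv)] A totally irrational matrix that is badly approximable, meaning
$L_i^nX_i^m\gg1$, satisfies \eqref{B} and \eqref{C}. For $m=1$, a totally
irrational matrix satisfying \eqref{B} is badly approximable
(\cite[Theorem~1]{AM}, \cite[Theorem~2.2]{MMS}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{spec}]
Consider first the entries of the table written as intervals. Dirichlet's
theorem and Theorems~\ref{ord} and~\ref{unif} show that no value outside the
interval occurs. By (i)--(iii), every value in it does.

For $n=1$, Dirichlet's theorem and Theorem~\ref{ord} force both exponents to
equal $m$. On $\mathcal{BC}_{1,n}$ both exponents equal $1/n$ by (iv). These
classes are nonempty by (iv), since badly approximable vectors and linear forms
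exist in every dimension and are totally irrational.
\end{proof}

\end{document}
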